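\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The five halves theorem for wild actions\\ and Gysin morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Boardman's five halves theorem for involutions of smooth projective
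varieties in characteristic two. More generally, in characteristic $p$ we determine
which Chern numbers modulo $p$ are compatible with an automorphism of $p$-power
order, or a nilpotent vector field, whose fixed scheme has dimension at most a given
integer. We also determine the cobordism classes of the varieties on which such an
automorphism has finitely many fixed points.

These fixed schemes are singular in general. We integrate over them by means of a
refined fundamental class, obtained from the diagonal by base change, and combine the
resulting Riemann-Roch formulas with a vanishing result for invariant polynomials on
derived schemes.
\end{abstract}

\tableofcontents

\section*{Introduction}

Boardman's five halves theorem says that a closed smooth manifold $M$ carrying a
smooth involution with fixed set $F$ satisfies
$$
\dim M\leq \tfrac{5}{2}\dim F
$$
as soon as one of its Stiefel-Whitney numbers is nonzero (\emph{cf.}
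\cite{Boardman}). Conner and Floyd had shown that some bound exists \cite{CF}.
Kosniowski and Stong later recovered the sharp one by localizing characteristic
numbers on the fixed set \cite{KS}.

The algebraic counterpart, with Chern numbers modulo two in place of Stiefel-Whitney
numbers, was proved by Haution for involutions of smooth projective varieties in
characteristic different from two (\cite{Ha20}, \cite{Ha23}). In characteristic two,
\cite{Ha20} deals with idempotent vector fields, that is, with actions of $\mu_2$. The
most general work I know in this direction is \cite{Ha26}, which treats diagonalizable
groups. All these groups are linearly reductive, so the fixed locus is smooth and its
normal bundle splits into eigenbundles. This leaves open the \emph{wild} actions:
involutions in characteristic two, automorphisms whose order is a power of the
characteristic, and nilpotent vector fields. For them, the earlier results I know
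concern the case of an empty fixed locus (\emph{cf.} \cite{Ha19}).

We settle the wild case. For a partition $\omega=(\omega_1,\dots,\omega_l)$ of
$\dim X$, let $c_\omega(X)$ be the Chern number given by the monomial symmetric
function of type $\omega$ in the Chern roots of $T_X$.

\medskip
\noindent\textbf{Theorem:} \emph{Let $X$ be a smooth projective variety over a field of
characteristic $p$ and let $q$ be a power of $p$. Let $Z$ be the fixed scheme of an
automorphism $\sigma$ with $\sigma^q=1$, or the zero scheme of a vector field $D$ with
$D^q=0$. If $c_\omega(X)$ is not divisible by $p$, then}
$$
\dim Z\ \geq\ \Big\lfloor \frac{\omega_1}{q}\Big\rfloor+\dots+
\Big\lfloor \frac{\omega_l}{q}\Big\rfloor .
$$
\emph{In particular, if $p=q=2$ and some Chern number of $X$ is odd, then
$\dim X\leq \frac52\dim Z$.}
\medskip

\noindent There are no other restrictions on Chern numbers modulo $p$ (Theorem
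\ref{classification}), and the constant $\frac52$ is attained. Together with Haution's
theorem, this proves the five halves theorem for every group scheme of order two over
every field.

A wild fixed scheme need not be reduced, nor a local complete intersection, so there
is no normal bundle whose Euler class could be inverted. A similar difficulty arises
when Navarro, following Gabber, proves his Riemann-Roch theorem without
smoothness assumptions (\cite{Navarro}, \cite{Riou}). There, purity is replaced by a
refined fundamental class. This class exists for any closed subscheme whose conormal
sheaf is presented as a quotient of a vector bundle, and it is stable under arbitrary
base change. Direct images are then read off from the class of the diagonal. A fixed
scheme comes with such a presentation, $\Omega_X|_Z\to \cI/\cI^2$, since it is a base
change of the diagonal. We work with coherent coefficients. Where
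Gabber records the presentation in a modified blow-up, we record it in a derived
structure $W$ on $Z$, and we obtain a Gysin morphism $H^0(W,\cO_W)\to k$.

The two Riemann-Roch formulas to which this leads are essentially known (\emph{cf.}
Remark \ref{credit}). The device of choosing symmetric functions adapted to the
equation satisfied by the action is that of \cite{KS}, and the shape of the bounds is
familiar from the tame case. The new step is Proposition \ref{vanishing}. It shows
that these functions vanish on $W$ for reasons of dimension, however singular $Z$ is
and without any decomposition into eigenbundles.

When the fixed points are isolated, the presentation of $\cI/\cI^2$ is an isomorphism,
and we obtain an integral statement. Let $\LL$ be the Lazard ring, seen as the ring of
varieties modulo equality of Chern numbers, and let $X_i$ be the variety of dimension
$i$ described in the Appendix. It is a projective space or a Milnor hypersurface.

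\medskip
\noindent\textbf{Theorem:} \emph{In characteristic $p$, the smooth projective varieties
admitting an automorphism $\sigma$ with $\sigma^q=1$ and finitely many fixed points
generate the subgroup}
$$
p\,\LL+\ZZ\big[[X_1],\dots,[X_{q-1}]\big]\ \subset\ \LL .
$$
\medskip

\noindent We do not treat noncyclic groups. For fixed schemes of positive dimension,
our classification concerns Chern numbers modulo $p$ only.

\medskip

The contents are as follows. Section 1 recalls the structure of the ring of Chern
numbers and proves the vanishing result. Section 2 constructs the Gysin morphism of a
fixed scheme, first for automorphisms and then for vector fields. Section 3 proves the
Riemann-Roch formulas and deduces the theorems above. The Appendix constructs the
actions which show that the bounds are sharp.

\section{Characteristic numbers}

Throughout, $k$ is a field of characteristic $p>0$ and $q=p^r$ with $r\geq 1$. A
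\emph{variety} is a smooth projective $k$-scheme of pure dimension, not necessarily
connected. We put $\dim\emptyset=-1$.

\subsection{Chern numbers and cobordism}

\begin{definition}
Let $b_1,b_2,\dots$ be indeterminates. For a partition
$\omega=(\omega_1,\dots,\omega_l)$ put $|\omega|=\sum\omega_i$ and
$b^\omega=b_{\omega_1}\cdots b_{\omega_l}$. For $s\geq1$, its \textbf{$s$-weight} is
$$
w_s(\omega)=\sum_i\lfloor \omega_i/s\rfloor .
$$
For an $e\times e$ matrix $N$, define $m_\omega(N)$ by
$$
\det\Big(1+\sum_{j\geq1}b_jN^j\Big)=\sum_\omega m_\omega(N)\,b^\omega .
$$
\end{definition}

Thus $m_\omega(N)$ is the monomial symmetric function of type $\omega$ in the
eigenvalues of $N$. These functions span the polynomials in $N$ that are invariant
under conjugation.

\begin{para}
There is a unique polynomial $Q_\omega$ with integer coefficients such that, for the
generic $e\times e$ matrix $A$,
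\begin{equation}\label{Q}
m_\omega(A-1)=Q_\omega(\tr A,\ \tr\Lambda^2A,\ \dots,\ \tr\Lambda^eA).
\end{equation}
For a vector bundle $E$ of rank $e$ on a variety $X$, put
$$
\xi_\omega(E)=Q_\omega(E,\Lambda^2E,\dots,\Lambda^eE)\ \in K_0(X).
$$
Let $c_\omega(E)\in CH^{|\omega|}(X)$ be the monomial symmetric function of type
$\omega$ in the Chern roots of $E$. The Chern character of $\xi_\omega(E)$ is
$c_\omega(E)$ plus terms of higher degree. The Hirzebruch-Riemann-Roch theorem
therefore gives
\begin{equation}\label{HRR}
\chi(X,\xi_\omega(E))=\deg c_\omega(E)\qquad\text{if }|\omega|=\dim X .
\end{equation}
\end{para}

\begin{definition}
Let $X$ be a variety of dimension $n$. Its \textbf{Chern numbers} are
$c_\omega(X)=\deg c_\omega(T_X)$ for $|\omega|=n$, and its \textbf{class} is
$[X]=\sum_{|\omega|=n}c_\omega(X)b^\omega$. We write $\LL\subset\ZZ[b_1,b_2,\dots]$ for
the subgroup generated by these classes. It is a subring, since $[X\times Y]=[X][Y]$.
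Its image in $\FF_p[b_1,b_2,\dots]$ is denoted $\LL_p$.

An integer $i\geq1$ is \textbf{admissible} if $i+1$ is not a power of $p$, and a
partition is admissible if all its parts are. A variety of dimension $i\geq1$ is a
\textbf{$p$-generator} if its Chern number $c_{(i)}$ has $p$-adic valuation $0$ when
$i$ is admissible, and valuation $1$ otherwise.
\end{definition}

By a theorem of Merkurjev \cite[8.2]{Merkurjev}, the ring $\LL$ does not depend on $k$
and is the Lazard ring. In other words, it is the ring of Chern numbers of stably
almost complex manifolds. Hence the following classical results apply. For the first
two, which go back to Milnor and Novikov, see \cite[Ch. VII]{Stong}. The third is the
Hattori-Stong theorem (\cite{Hattori}, \cite[Ch. VII]{Stong}).

\begin{theorem}\label{structure}
Let $X_i$ be a $p$-generator of dimension $i$ for every $i\geq1$.
\begin{enumerate}
\item $\LL/p\LL$ is the polynomial $\FF_p$-algebra on the $[X_i]$, $i\geq1$.
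\item $\LL_p$ is the polynomial $\FF_p$-algebra on the $[X_i]$ with $i$ admissible.
\item The formula
$$
\kappa[X]=\sum_{|\omega|\leq \dim X}\chi(X,\xi_\omega(T_X))\,
\beta^{\dim X-|\omega|}\,b^\omega
$$
defines an injective ring morphism
$\kappa\colon\LL/p\LL\to\FF_p[\beta,b_1,b_2,\dots]$.
\end{enumerate}
\end{theorem}

\subsection{Invariant polynomials on derived schemes}

Derived schemes are modelled on simplicial commutative rings, and all functors are
derived. In this subsection $W$ is a derived $k$-scheme whose classical truncation $Z$
is of finite type over $k$.

\begin{para}\label{invariants}
A vector bundle $E$ of rank $e$ on $W$ with an endomorphism $N$ is the same as a
morphism from $W$ to the stack $[M_e/GL_e]$ of matrices modulo conjugation. By
pullback, every invariant polynomial $f$ defines an element $f(N)\in H^0(W,\cO_W)$, and
$f\mapsto f(N)$ is a ring morphism. The trace of the endomorphism that $N$ induces on
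$\Lambda^{j_1}E\otimes\dots\otimes\Lambda^{j_m}E$ is the value at $N$ of the invariant
polynomial $\prod_\nu\tr\Lambda^{j_\nu}$. Indeed, this holds on $[M_e/GL_e]$, and
traces commute with pullback.

Let $V$ be a vector bundle on $W$ and $P\in H^0(W,\Sym^wV^*)$. The value of $P$ at a
section $v$ of $V$ is the composition
$$
P(v)\colon\ \cO_W\xrightarrow{\ P\ }\Sym^wV^*\xrightarrow{\ \Sym^w(v)\ }
\Sym^w\cO_W=\cO_W .
$$
\end{para}

\begin{lemma}\label{connective}
If $v|_Z=0$ and $w>\dim Z$, then $P(v)=0$ in $H^0(W,\cO_W)$.
\end{lemma}

\begin{proof}
Let $J$ be the fibre of $\cO_W\to\cO_Z$. Its homotopy sheaves lie in degrees $\geq1$.
Since $v|_Z=0$, the morphism $v\colon V^*\to\cO_W$ factors through $J$. Therefore
$P(v)$ lies in the image of $H^0(W,\Sym^wJ)$.

Write $J=J'[1]$ with $J'$ connective. The d\'ecalage isomorphism of Quillen and
Illusie gives $\Sym^wJ\simeq(\Lambda^wJ')[w]$ (\emph{cf.} \cite[\S 25.2.4]{SAG}). So
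the homotopy sheaves of $\Sym^wJ$ lie in degrees $\geq w$. They are quasi-coherent
sheaves on $Z$, and have no cohomology in degrees greater than $\dim Z$. It follows
that the homotopy groups of $R\Gamma(W,\Sym^wJ)$ lie in degrees $\geq w-\dim Z>0$.
Hence $H^0(W,\Sym^wJ)=0$.
\end{proof}

\begin{definition}
Let $\varphi\in k[x]$ be monic of degree $s\geq1$. Write each $j\geq1$ as $j=as+c$ with
$0\leq c<s$, and define invariant polynomials $m^\varphi_\omega$ by
$$
\det\Big(1+\sum_{j\geq1}b_j\,N^c\varphi(N)^a\Big)
=\sum_\omega m_\omega^\varphi(N)\,b^\omega .
$$
\end{definition}

If $\varphi=x^s$, then $m^\varphi_\omega=m_\omega$. In general $x^c\varphi^a$ is monic
of degree $j$, so $m^\varphi_\omega-m_\omega$ is a $k$-linear combination of the
$m_{\omega'}$ with $|\omega'|<|\omega|$.

\begin{proposition}\label{vanishing}
Let $N$ be an endomorphism of a vector bundle $E$ on $W$ such that $\varphi(N)|_Z=0$.
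If $w_s(\omega)>\dim Z$, then $m_\omega^\varphi(N)=0$ in $H^0(W,\cO_W)$.
\end{proposition}

\begin{proof}
For two independent $e\times e$ matrices $N$ and $U$, let $P(N,U)$ be the coefficient
of $b^\omega$ in
$$
\det\Big(1+\sum_{j\geq1}b_j\,N^cU^a\Big),\qquad j=as+c .
$$
It is invariant under simultaneous conjugation. Multiplying $U$ by a scalar $\lambda$
has the same effect on the determinant as multiplying each $b_j$ by
$\lambda^{\lfloor j/s\rfloor}$. Hence $P$ is homogeneous of degree $w=w_s(\omega)$ in
$U$.

Thus $P$ is a section over $[M_e/GL_e]$ of the $w$-th symmetric power of the dual of
the tautological bundle of endomorphisms. Its value at the section $\varphi(N)$ is
$m^\varphi_\omega(N)$. Pull it back to $W$, and apply Lemma \ref{connective} with
$V=\End E$ and $v=\varphi(N)$.
\end{proof}

\section{Gysin morphism of a fixed scheme}

Let $X$ be a variety of dimension $n$. We write $\Omega=\Omega^1_{X/k}$, and
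$\int_X\colon H^n(X,\Omega^n)\to k$ for the trace of Serre duality.

\subsection{Automorphisms}

Let $\sigma$ be an automorphism of $X$. Its fixed scheme $Z$ is the inverse image of
the diagonal $\Delta\colon X\to X\times X$ under the graph
$\gamma=(\sigma,1)\colon X\to X\times X$. Denote its ideal by $\cI$.

\begin{proposition}\label{conormal}
The formula $df\mapsto\sigma^*f-f$ defines a $\sigma$-equivariant epimorphism
$$
\Omega|_Z\longrightarrow\cI/\cI^2 .
$$
If $Z$ is finite, it is an isomorphism. If moreover $\sigma^q=1$, then
$(\sigma^*-1)^{q-1}=0$ on $\Omega|_Z$.
\end{proposition}

\begin{proof}
We work in the local ring $\cO$ of $X$ at a point of $Z$, on which $\sigma$ acts. Put
$\theta=\sigma^*-1$. The ideal $\cI$ is generated by $\theta(\cO)$, and
$$
\theta(fg)=f\theta(g)+g\theta(f)+\theta(f)\theta(g).
$$
So $\theta$ induces a derivation $\cO\to\cI/\cI^2$. It commutes with $\sigma^*$ and its
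image generates $\cI/\cI^2$, which proves the first claim.

By Nakayama's lemma, $\cI$ is generated by $n$ elements. If $Z$ is finite, they form a
regular sequence. Then $\cI/\cI^2$ is free of rank $n$ over $\cO/\cI$, and the
epimorphism is bijective.

If $\sigma^q=1$, then $\theta^q=0$ on $\cO$, because $q$ is a power of the
characteristic. Thus $\theta^{q-1}$ kills $\theta(\cO)$. Since $\theta$ acts
$\cO/\cI$-linearly on $\cI/\cI^2$, we conclude that $\theta^{q-1}$ kills $\cI/\cI^2$.
\end{proof}

\begin{definition}
The \textbf{derived fixed scheme} $W$ is given by the homotopy cartesian square
$$
\xymatrix{W\ar[r]^-{i}\ar[d]&X\ar[d]^{\gamma}\\ X\ar[r]^-{\Delta}&X\times X.}
$$
Its classical truncation is $Z$.
\end{definition}

\begin{para}\label{monodromy}
The square provides a homotopy between $i$ and $\sigma i$. For every vector bundle $F$
on $X$ we get an isomorphism $u\colon i^*F\to i^*\sigma^*F$. Given an isomorphism
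$\phi\colon\sigma^*F\to F$, we put
$$
A_F=i^*\phi\circ u\ \in\ \End(i^*F).
$$
This construction commutes with tensor products and exterior powers. Over the classical
scheme $Z$, the isomorphism $u$ is the evident identification. Hence $A_F|_Z$ is the
usual action of $\sigma$ on $F|_Z$. In particular, if $\sigma^q=1$ and $\phi$ is a
$\ZZ/q$-linearization, then
\begin{equation}\label{unipotent}
(A_F-1)^q|_Z=(A_F^q-1)|_Z=0 .
\end{equation}
\end{para}

\begin{para}
Let $p_1,p_2\colon X\times X\to X$ be the projections. In Grothendieck duality we have
$p_1^!\cO_X=p_2^*\Omega^n[n]$ and $\Delta^!p_1^!\cO_X=\cO_X$. The counit of adjunction
for $\Delta$ gives the refined class of the diagonal
$$
\eta_\Delta\colon\Delta_*\cO_X\longrightarrow p_2^*\Omega^n[n].
$$
Since $p_1\Delta$ is the identity, so is the composition
\begin{equation}\label{normalization}
\cO_X=p_{1*}\Delta_*\cO_X\xrightarrow{\ \eta_\Delta\ }p_{1*}p_2^*\Omega^n[n]
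\xrightarrow{\ \int_X\ }\cO_X .
\end{equation}
By base change we have $\gamma^*\Delta_*\cO_X=i_*\cO_W$, and $p_2\gamma$ is the
identity.
\end{para}

\begin{definition}
The \textbf{refined fundamental class} of the fixed scheme is
$$
\eta_W=\gamma^*\eta_\Delta\colon\ i_*\cO_W\longrightarrow\Omega^n[n].
$$
The \textbf{Gysin morphism} is the $k$-linear map
$$
\tau\colon\ H^0(W,\cO_W)\xrightarrow{\ \eta_W\ }H^n(X,\Omega^n)
\xrightarrow{\ \int_X\ }k .
$$
\end{definition}

\begin{remark}
No regularity of $Z$ is needed. The conormal bundle of $W$ in $X$ is $i^*\Omega$, which
restricts on $Z$ to the source of the epimorphism of Proposition \ref{conormal}. In
this sense $W$ plays the part of the modified blow-up of \cite{Navarro} and
\cite{Riou}.
\end{remark}

\subsection{Vector fields}

Let $D$ be a vector field on $X$ and $Z$ its zero scheme. Here the presentation of the
conormal sheaf is the contraction $\iota_D\colon\Omega|_Z\to\cI/\cI^2$.

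\begin{para}
Let $\cW\subset X\times\mathbb{A}^1$ be the derived zero locus of $tD$, where $t$ is the
coordinate of $\mathbb{A}^1$. Its structure sheaf is the Koszul complex
$$
\Omega^n[t]\xrightarrow{\ t\iota_D\ }\cdots\xrightarrow{\ t\iota_D\ }\Omega^1[t]
\xrightarrow{\ t\iota_D\ }\cO_X[t],
$$
where $\Omega^j[t]$ stands for $\Omega^j\otimes_kk[t]$. The group $\mathbb{G}_m$ acts on
$\cW$. In the corresponding grading, $t$ has degree $1$ and $\Omega^j$ has degree $j$.
We write $W_0$ and $W_1$ for the derived fibres of $\cW$ at $t=0$ and $t=1$. The
truncation of $W_1$ is $Z$.
\end{para}

\begin{definition}
The \textbf{refined fundamental class} of $\cW$ is the projection of the Koszul complex
onto its leftmost term. Followed by $\int_X$, it defines the \textbf{Gysin morphism}
$$
\tau\colon H^0(\cW,\cO_\cW)\longrightarrow k[t],
$$
which lowers degrees by $n$. The same construction on the fibres gives maps
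$\tau_\lambda\colon H^0(W_\lambda,\cO)\to k$ for $\lambda=0,1$. They are compatible with
$\tau$ under restriction and evaluation at $t=\lambda$.
\end{definition}

\begin{para}\label{linearization}
A \emph{linearization} of a vector bundle $E$ is a $k$-linear operator $D_E$ on $E$ such
that $D_E(fv)=D(f)v+fD_E(v)$. Equivalently, it is a lifting of $D$ in the Atiyah
sequence
$$
0\longrightarrow\End E\longrightarrow\mathcal{A}(E)\longrightarrow T_X\longrightarrow0 .
$$
On $\cW$, the image $tD$ of the section $tD_E$ comes with a null-homotopy. So $tD_E$
lifts to an endomorphism $N$ of $E|_\cW$, homogeneous of degree $1$. Denote its
restrictions to the two fibres by $N_0$ and $N_1$. Then $N_1|_Z$ is the
$\cO_Z$-linear endomorphism that $D_E$ induces on $E/\cI E$.
\end{para}

\section{Riemann-Roch on the fixed scheme}

We keep the notations of Section 2. Both formulas below express a global invariant of
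$X$ as the image under the Gysin morphism of a function on the derived fixed scheme.

\begin{theorem}[Automorphisms]\label{RRaut}
Let $F$ be a vector bundle on $X$ and $\phi\colon\sigma^*F\to F$ an isomorphism. Then
$$
\sum_j(-1)^j\tr\big(\phi\circ\sigma^*\mid H^j(X,F)\big)=\tau(\tr A_F).
$$
\end{theorem}

\begin{proof}
Put $M=R\Gamma(X,F)$. By Serre duality and the K\"unneth formula,
$$
M\otimes M^*=R\Gamma\big(X\times X,\ F\boxtimes(F^*\otimes\Omega^n[n])\big).
$$
Tensoring $\eta_\Delta$ with $F\boxtimes F^*$ gives a morphism
$$
\Delta_*(F\otimes F^*)\longrightarrow F\boxtimes(F^*\otimes\Omega^n[n]).
$$
Let $\delta\in H^0(M\otimes M^*)$ be the image of the identity of $F$.

We claim that $\delta$ is the identity endomorphism of $M$. To apply $\delta$ to a class
$v\in H^j(X,F)$, one multiplies by $p_2^*v$, contracts $F^*$ with $F$, and integrates
over the second factor. The morphism $\eta_\Delta$ is $\cO_{X\times X}$-linear, so the
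first two operations may be performed on the diagonal, where they turn the identity of
$F$ into $v$. The result is therefore the image of $v$ under (\ref{normalization})
tensored with $F$, which is $v$.

Consequently, the left hand side of the theorem is the image of $\delta$ under
$$
M\otimes M^*\xrightarrow{\ \phi\sigma^*\otimes1\ }M\otimes M^*
\xrightarrow{\ \mathrm{ev}\ }k .
$$
This composition consists of pulling back along $\gamma$, applying the contraction
$\sigma^*F\otimes F^*\to\cO_X$ given by $\phi$, and applying $\int_X$.

By base change, $\gamma^*\delta$ is the image under $\eta_W$ of the section of
$i^*(\sigma^*F\otimes F^*)$ deduced from the identity of $F$. This section is the
isomorphism $u$ of Paragraph \ref{monodromy}, and its contraction is
$\tr(i^*\phi\circ u)=\tr A_F$.
\end{proof}

\begin{theorem}[Vector fields]\label{RRfield}
Let $E$ be a vector bundle on $X$ with a linearization of $D$. Then, in $k$,
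$$
\tau_1\big(m_\omega(N_1)\big)=
\begin{cases}0&\text{if }|\omega|<n,\\ \pm\deg c_\omega(E)&\text{if }|\omega|=n.\end{cases}
$$
\end{theorem}

\begin{proof}
The function $m_\omega(N)$ on $\cW$ is homogeneous of degree $|\omega|$. Hence
$\tau(m_\omega(N))\in k[t]$ is homogeneous of degree $|\omega|-n$. It vanishes if
$|\omega|<n$, and it is constant if $|\omega|=n$. In the latter case we may compute it
at $t=0$.

The fibre $W_0$ is the derived zero locus of the zero vector field, with structure sheaf
$\Sym(\Omega[1])=\bigoplus_j\Omega^j[j]$. So
$$
H^0(W_0,\cO)=\bigoplus_jH^j(X,\Omega^j),
$$
and the product is the cup product, up to signs which depend only on the degrees. The
endomorphism $N_0$ is the image of the tautological section of $T_X[-1]$ on $W_0$ under
the boundary map $T_X[-1]\to\End E$ of the Atiyah sequence. That is to say, up to sign
it is the Atiyah class of $E$. It is functorial in the pair $(X,E)$, and for a line
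bundle it is, up to sign, the first Chern class in $H^1(X,\Omega^1)$.

Pull back to the bundle of complete flags of $E$. This is injective on Hodge cohomology,
by the projective bundle theorem. There the Atiyah sequence of $E$ is induced from that
of the flagged bundle. So $N_0$ preserves the flag, and acts on the graded pieces by
their own Atiyah classes. Therefore $m_\omega(N_0)$ is the monomial symmetric function
of these classes, which is $\pm$ the class of $c_\omega(E)$ in Hodge cohomology. Finally,
$\int_X$ takes the class of a zero-cycle to its degree, up to a universal sign.
\end{proof}

\begin{remark}\label{credit}
Theorem \ref{RRaut} is the Lefschetz formula for coherent sheaves of
\cite[Exp. III, \S 6]{SGA5}. Its formulation through derived fixed schemes appears in
\cite{BZN} and \cite{KP}. Theorem \ref{RRfield} is Bott's residue formula \cite{Bott},
in the form given to it by Carrell and Lieberman \cite{CL}. We included the proofs
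because we need the statements in positive characteristic, for arbitrary fixed schemes.
\end{remark}

\subsection{Applications}

\begin{proposition}\label{euler}
Assume $\sigma^q=1$. Let $E$ be a $\ZZ/q$-linearized vector bundle, and let $s\geq1$ be
such that $(A_E-1)^s|_Z=0$. If $w_s(\omega)>\dim Z$, then
$$
\chi(X,\xi_\omega(E))\equiv0\pmod p .
$$
\end{proposition}

\begin{proof}
Let $F$ be a tensor product of exterior powers of $E$. The operator $\phi\circ\sigma^*$
on $H^j(X,F)$ has order dividing $q$, so it is unipotent. Its trace is thus the
dimension of $H^j(X,F)$, and Theorem \ref{RRaut} reads $\chi(X,F)=\tau(\tr A_F)$ in $k$.

The class $\xi_\omega(E)$ is an integral combination of such bundles $F$. By Paragraph
\ref{invariants} and formula (\ref{Q}), we get
$$
\chi(X,\xi_\omega(E))=\tau\big(m_\omega(A_E-1)\big)\quad\text{in }k .
$$
The function $m_\omega(A_E-1)$ is zero, by Proposition \ref{vanishing} with
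$\varphi=x^s$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a variety, and let $Z$ be one of the following:
\begin{enumerate}
\item the fixed scheme of an automorphism $\sigma$ with $\sigma^q=1$;
\item the zero scheme of a vector field $D$ such that $\varphi(D)=0$, for some
polynomial $\varphi=x^q+\sum_{j<r}a_jx^{p^j}$ with $a_j\in k$.
\end{enumerate}
If $c_\omega(X)$ is not divisible by $p$, then $\dim Z\geq w_q(\omega)$.
\end{theorem}

\begin{proof}
Assume $|\omega|=\dim X$ and $w_q(\omega)>\dim Z$.

In the first case, $T_X$ is naturally $\ZZ/q$-linearized. By (\ref{unipotent}),
Proposition \ref{euler} applies with $s=q$. Formula (\ref{HRR}) then shows that $p$
divides $c_\omega(X)$.

In the second case, linearize $T_X$ by $\ad D=[D,-]$. In characteristic $p$ we have
$(\ad D)^p=\ad(D^p)$, so $\varphi(\ad D)=\ad(\varphi(D))=0$. By Paragraph
\ref{linearization}, $\varphi(N_1)|_Z=0$. Proposition \ref{vanishing} gives
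$m^\varphi_\omega(N_1)=0$. The difference $m^\varphi_\omega-m_\omega$ only involves
partitions of smaller size, so Theorem \ref{RRfield} yields, in $k$,
$$
0=\tau_1\big(m^\varphi_\omega(N_1)\big)=\tau_1\big(m_\omega(N_1)\big)=\pm c_\omega(X).
\qedhere
$$
\end{proof}

From now on, $X_i$ denotes the $p$-generator of Proposition \ref{examples}, and
$X_\omega=X_{\omega_1}\times\dots\times X_{\omega_l}$.

\begin{theorem}\label{classification}
Let $d$ be an integer and $x\in\LL_p$ a homogeneous element of degree $n$. The following
conditions are equivalent:
\begin{enumerate}
\item $x$ is the class of a variety having an automorphism with $\sigma^q=1$ whose fixed
scheme has dimension at most $d$;
\item $x$ is the class of a variety having a vector field with $D^q=0$ whose zero scheme
has dimension at most $d$;
\item the coefficient of $b^\omega$ in $x$ vanishes whenever $w_q(\omega)>d$;
\item $x$ is a linear combination of the $[X_\omega]$, where $\omega$ runs through the
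admissible partitions of $n$ with $w_q(\omega)\leq d$.
\end{enumerate}
Here we assume $d\geq-1$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, each of 1 and 2 implies 3.

Assume 3. By Theorem \ref{structure} we may write $x=\sum a_\omega[X_\omega]$, with
$\omega$ admissible, and we may suppose $x\neq0$. Among the partitions with
$a_\omega\neq0$ consider those of maximal $q$-weight, and among these choose one,
$\alpha$, with the least number of parts.

For admissible $i$, the class $[X_i]$ is a nonzero multiple of $b_i$ plus monomials with
at least two factors. So $[X_\omega]$ is a nonzero multiple of $b^\omega$ plus monomials
$b^{\omega'}$ in which $\omega'$ strictly refines $\omega$. A strict refinement has more
parts. Its $q$-weight is not larger, because
$\lfloor a/q\rfloor+\lfloor a'/q\rfloor\leq\lfloor(a+a')/q\rfloor$. By the choice of
$\alpha$, it does not strictly refine any $\omega$ with $a_\omega\neq0$. Hence the
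coefficient of $b^\alpha$ in $x$ is a nonzero multiple of $a_\alpha$. It follows that
$w_q(\alpha)\leq d$, which proves 4.

Finally, the actions of Proposition \ref{examples} induce an automorphism and a vector
field on $X_\omega$, whose fixed schemes have dimension at most $w_q(\omega)$. Taking
disjoint unions, we see that 4 implies 1 and 2.
\end{proof}

\begin{corollary}[Five halves theorem]\label{fivehalves}
Let $p=2$. Let $Z$ be the fixed scheme of an involution of a variety $X$, or the zero
scheme of a vector field with $D^2=aD$ for some $a\in k$.
\begin{enumerate}
\item If some Chern number of $X$ is odd, then $\dim X\leq\frac52\dim Z$.
\item If the Euler characteristic $\deg c_n(T_X)$ is odd, then $\dim X\leq2\dim Z$.
\end{enumerate}
Both bounds are attained in arbitrarily large dimension, by involutions and by vector
fields with $D^2=0$.
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{classification}, the class $[X]\in\LL_2$ is a sum of
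classes $[X_\omega]$ with $\omega$ admissible, $|\omega|=\dim X$ and
$w_2(\omega)\leq\dim Z$.

If some Chern number is odd, this sum is not empty. The integers $1$ and $3$ are not
admissible, and every other $i\geq1$ satisfies $i\leq\frac52\lfloor i/2\rfloor$. Hence
$\dim X=|\omega|\leq\frac52w_2(\omega)\leq\frac52\dim Z$.

The Euler characteristic is a multiplicative Chern number. For odd admissible $i$, the
variety $X_i$ is a $\PP^{b-1}$-bundle over $\PP^a$ with $b$ even, so its Euler
characteristic $(a+1)b$ is even. If that of $X$ is odd, some $\omega$ in the sum must
therefore have only even parts. Then $\dim X=2w_2(\omega)\leq2\dim Z$.

The variety $X_5^m$ has dimension $5m$ and nonzero class in $\LL_2$, and its fixed
schemes have dimension at most $2m$. So it attains the first bound. The second is
attained by $\PP^{2m}=X_{2m}$.
\end{proof}

\begin{corollary}
Let $G$ be a group scheme of order two over a field of any characteristic, acting on a
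smooth projective variety $X$ of pure dimension. If some Chern number of $X$ is odd,
then $\dim X\leq\frac52\dim X^G$.
\end{corollary}

\begin{proof}
We may assume that the field is algebraically closed. In characteristic different from
two, $G=\ZZ/2$ and this is Haution's theorem \cite{Ha23}. In characteristic two, $G$ is
$\ZZ/2$, $\mu_2$ or $\alpha_2$ \cite{TO}. An action of $\mu_2$ or $\alpha_2$ is a vector
field with $D^2=D$ or $D^2=0$ respectively, and $X^G$ is its zero scheme. Corollary
\ref{fivehalves} covers the three cases.
\end{proof}

For isolated fixed points, Proposition \ref{conormal} improves the exponent $q$ to
$q-1$. This is enough to determine the class in $\LL/p\LL$, and not only in $\LL_p$.

\begin{theorem}[Isolated fixed points]\label{isolated}
The classes of the varieties having an automorphism with $\sigma^q=1$ and finite fixed
scheme generate the subgroup
$$
p\,\LL+\ZZ\big[[X_1],\dots,[X_{q-1}]\big]\ \subset\ \LL .
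$$
In particular, if $p=2$ and $X$ has an involution with finite fixed scheme, then
$$
[X]\equiv\chi(X,\cO_X)\,[\PP^1]^{\dim X}\pmod{2\LL}.
$$
\end{theorem}

\begin{proof}
The disjoint union of $p$ copies of a variety has a cyclic permutation with no fixed
point. By Proposition \ref{examples}, any product of the varieties
$X_1,\dots,X_{q-1}$ has an automorphism with $\sigma^q=1$ and finite fixed scheme. This
proves one inclusion.

Conversely, let $X$ be a variety with such an automorphism. The action on $T_X|_Z$ is
the inverse transpose of the action on $\Omega|_Z$. So Proposition \ref{conormal} gives
$(A_{T_X}-1)^{q-1}|_Z=0$. Apply Proposition \ref{euler} with $s=q-1$. It shows that $p$
divides $\chi(X,\xi_\omega(T_X))$ whenever $\omega$ has a part $\geq q-1$. In other
words,
$$
\kappa[X]\ \in\ R=\FF_p[\beta,b_1,\dots,b_{q-2}].
$$
The same argument applies to $X_1,\dots,X_{q-1}$.

The ring $R$ has transcendence degree $q-1$, and $\kappa$ is injective. So the $q$
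elements $[X],[X_1],\dots,[X_{q-1}]$ of $\LL/p\LL$ are algebraically dependent. But
$\LL/p\LL$ is the polynomial ring on all the $[X_i]$. An element involving some $[X_i]$
with $i\geq q$ is transcendental over $\FF_p[[X_1],\dots,[X_{q-1}]]$, the polynomial
subring on the first $q-1$ variables. Hence $[X]$ belongs to this subring.

For $q=2$ we have $X_1=\PP^1$, so $[X]$ is a multiple of $[\PP^1]^{\dim X}$ modulo
$2\LL$. The coefficient is found by evaluating $\chi(-,\cO)$.
\end{proof}

\appendix

\section{Actions on Milnor hypersurfaces}

Milnor hypersurfaces also provide the extremal examples in the tame theory. We check
here that they carry wild actions with small fixed schemes.

\begin{para}
For $2\leq a\leq b$, let $V\subset V'$ be vector spaces of dimensions $a+1$ and $b+1$.
The \emph{Milnor hypersurface} $H_{a,b}\subset\PP^a\times\PP^b$ consists of the pairs
formed by a line of $V$ and a hyperplane of $V'$ containing it. It is a
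$\PP^{b-1}$-bundle over $\PP^a$, of dimension $a+b-1$. Recall from
\cite[Ch. VII]{Stong} that
$$
c_{(i)}(\PP^i)=i+1,\qquad c_{(a+b-1)}(H_{a,b})=-\binom{a+b}{a}.
$$
\end{para}

\begin{definition}
For $i\geq1$, write $i+1=p^em$ with $m$ prime to $p$. We put:
\begin{itemize}
\item $X_i=\PP^i$, if $e=0$ or $i+1=p$;
\item $X_i=H_{a,b}$ with $a=p^e$ and $b=i+1-a$, if $e\geq1$ and $m>1$;
\item $X_i=H_{a,b}$ with $a=p^{e-1}$ and $b=i+1-a$, if $e\geq2$ and $m=1$.
\end{itemize}
In the last two cases $a\geq2$ is a power of $p$, and $b$ is a positive multiple of $a$.
\end{definition}

\begin{proposition}\label{examples}
The variety $X_i$ is a $p$-generator. It has an automorphism with $\sigma^q=1$ and a
vector field with $D^q=0$ whose fixed schemes have dimension at most
$\lfloor i/q\rfloor$.
\end{proposition}

\begin{proof}
The first claim holds because $\binom{p^em}{p^e}\equiv m$ modulo $p$, and
$\binom{p^e}{p^{e-1}}$ has $p$-adic valuation one.

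For $l\geq1$, let $M_l$ be the $l$-dimensional $k[u]/(u^q)$-module which is the sum of
$\lfloor l/q\rfloor$ free modules and of $k[u]/(u^c)$, where $c$ is the remainder of $l$
modulo $q$. It has $\lceil l/q\rceil$ Jordan blocks. On the projective spaces of lines
and of hyperplanes of $M_l$, the operator $1+u$ induces an automorphism with
$\sigma^q=1$, and $u$ induces a vector field with $D^q=0$. Both have the same fixed
points, namely the lines contained in $\ker u$, respectively the hyperplanes containing
$uM_l$. These form a projective space of dimension
$\lceil l/q\rceil-1=\lfloor(l-1)/q\rfloor$. Taking $l=i+1$ settles the case
$X_i=\PP^i$.

Let now $X_i=H_{a,b}$, and take $V=M_{a+1}$ and $V'=M_{b+1}$. Any embedding of modules
$V\subset V'$ makes $\sigma$ and $D$ act on $H_{a,b}$. The fixed points are contained
in a product $\PP^{\lfloor a/q\rfloor}\times\PP^{\lfloor b/q\rfloor}$.

If $a<q$, then $V$ is a single Jordan block. The module $V'$ has a block of size
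$\min(q,b+1)\geq a+1$, so $V$ embeds in $V'$. The fixed scheme has dimension at most
$\lfloor b/q\rfloor\leq\lfloor i/q\rfloor$.

If $a\geq q$, then $q$ divides $a$ and $b$. Both $V$ and $V'$ are the sum of a free
module and the trivial module $k$, and we embed $V$ in $V'$ summand by summand. The
trivial summand is a fixed line that is not contained in $uV'$. So the incidence
equation does not vanish identically on $\PP^{a/q}\times\PP^{b/q}$. Therefore the fixed
scheme has dimension at most $(a+b)/q-1=\lfloor i/q\rfloor$.
\end{proof}

\end{document}
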